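\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\E}{{\mathcal E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}

\title{Weak type $(1,1)$ for subordinated symmetric Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
We determine the Bernstein functions $\psi$ for which the maximal function of $e^{-t\psi(L)}$ is of weak type $(1,1)$ for every symmetric Markov generator $L$. They are those with $\kappa=\sup\psi/(\psi-\la\psi')<\infty$, and the best constant is comparable to $\log(2\kappa)$. We also give necessary and sufficient conditions for almost everywhere convergence to $L^1$ initial data, and for the $L^1$ pointwise ergodic theorem for lazy subordinated Markov operators. The laws of the subordinator may be mutually singular. The main ingredient is a H\"older inequality between these laws and the renewal measure, proved in the first section.
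\end{abstract}

\section*{Introduction}

The Poisson semigroup on ${\mathbb R}^n$ is an average of the heat semigroup, and this average is dominated by Ces\`aro means. Stein \cite{St70} observed that the domination is formal. For any Markov semigroup $T_s=e^{-sL}$ and $f\geq0$,
\begin{equation}\label{dom}
e^{-t\sqrt L}f\leq c\,\sup_{r>0}\frac1r\int_0^rT_sf\,ds .
\end{equation}
By the Hopf--Dunford--Schwartz theorem \cite{DS56}, the maximal function of $e^{-t\sqrt L}$ is therefore of weak type $(1,1)$. The situation for $T_s$ itself is different. In the symmetric case its maximal function is bounded on $L^p$ for $p>1$ (\cite{St61,Ro62,St70}). However, Ornstein \cite{Or68} found a symmetric Markov operator whose powers diverge on an $L^1$ function.

The square root and the identity are both Bernstein functions. Each such function $\psi$ defines a subordinated semigroup
$$T_t^\psi=e^{-t\psi(L)}=\int_{[0,\infty)}T_s\,\mu_t(ds).$$
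This raises the problem of locating the boundary between Stein's inequality and Ornstein's example: {\it for which $\psi$ is $\sup_t|T_t^\psi f|$ of weak type $(1,1)$ for all symmetric Markov semigroups?}

The earlier results that we know give sufficient conditions and need regularity of the weights. For $\psi(\la)=\la^\alpha$, an inequality of Ferguson, Mei and Simanek \cite{FMS} gives a domination like (\ref{dom}) with a constant of order $(1-\alpha)^{-1}$ (see Example \ref{exalpha}). In discrete time, the endpoint problem for convolution powers on $\Z$ goes back to Bellow, Jones and Rosenblatt \cite{BJR94}. Positive results were obtained there for symmetric unimodal measures, and in \cite{BC99,We11} under conditions on moments or on the Fourier transform. Cuny \cite{Cu16} treated completely monotone weights and asked which measures satisfy the weak type inequality. The related problem of when subordination produces holomorphic semigroups is studied in \cite{CK91,GT15}.

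We solve the problem above for all $\psi$, with the sharp order of the constant. Put
\begin{equation}\label{kappa}
\kappa(\psi)=\sup_{\la>0}\frac{\psi(\la)}{\psi(\la)-\la\psi'(\la)}\in[1,\infty].
\end{equation}
Theorem \ref{main} shows that the best weak type constant valid for all symmetric sub-Markov semigroups is comparable to $\log(2\kappa(\psi))$. If $\kappa(\psi)=\infty$, the maximal function of an $L^1$ function can be infinite almost everywhere. For fractional powers the constant is of order $\log\frac2{1-\alpha}$. Theorem \ref{initial} shows that $T_t^\psi f\to f$ almost everywhere as $t\to0$, for all such semigroups and all $f\in L^1$, if and only if $\limsup_{\la\to\infty}\la\psi'(\la)/\psi(\la)<1$. Theorem \ref{discrete} is the counterpart for the powers of $\sum a_kP^k$. Its criterion is the tail condition that appears in \cite{Cu16}, now with no monotonicity assumption on $(a_k)$.

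We have not seen the problem stated in print in this generality, and we do not settle the better known problem of \cite{BJR94} for arbitrary symmetric measures on $\Z$. For that problem we obtain only a new class of measures (Example \ref{exgroup}).

When $\kappa(\psi)<\infty$, the measures $\mu_t$ can still be singular with respect to each other and to the renewal measure (Example \ref{exsing}), so the usual proof of (\ref{dom}) is not available. We estimate the level sets by an energy argument, of the kind used for hitting probabilities in \cite{FS89,BPP95}. The energy is split along a binary tree, as in the Rademacher--Menshov theorem. The tree is built from the renewal measure, and Section 1 shows that every $\mu_t$ gives little mass to its deep nodes. The lower bound uses the device of delaying mass on small sets, which is due to Ornstein (see also \cite{Ta15}). For the Euclidean heat semigroup, a weak type bound that is logarithmic in the dimension was obtained by Spector and Stockdale \cite{SS26}.

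Examples are collected in the last section. The letter $c$ stands for positive absolute constants, not necessarily the same at each occurrence.

\section{The concentration of a subordinator}

Fix a nonzero Bernstein function
$$\psi(\la)=b\la+\int_{(0,\infty)}(1-e^{-\la s})\,\Pi(ds),\qquad b\geq0,\quad\int\min(1,s)\,\Pi(ds)<\infty .$$
Let $(S_t)$ be the associated subordinator and $\mu_t$ the law of $S_t$, so that $\int e^{-\la s}\mu_t(ds)=e^{-t\psi(\la)}$ (see \cite{Be96,SSV12}). The renewal measure $U=\int_0^\infty\mu_t\,dt$ has Laplace transform $1/\psi$. Write $\kappa=\kappa(\psi)$ and
$$h(\la)=\int\min(1,\la^2s^2)\,\Pi(ds).$$
Since $\frac14\min(1,y^2)\leq1-e^{-y}-ye^{-y}\leq\min(1,y^2)$ for $y\geq0$, we have
\begin{equation}\label{h}
\tfrac14h(\la)\leq\psi(\la)-\la\psi'(\la)\leq h(\la).
\end{equation}
In particular $\psi\leq\kappa h$ if $\kappa<\infty$.

\begin{lemma}\label{tail}
$\kappa<\infty$ if and only if $b=0$ and there is $C$ such that
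\begin{equation}\label{tailcond}
\int_{(0,r]}s\,\Pi(ds)\leq Cr\,\Pi((r,\infty))\qquad(r>0).
\end{equation}
\end{lemma}

\begin{proof}
Let $\la=1/r$. If $b=0$ and (\ref{tailcond}) holds, then $\psi(\la)\leq(C+1)\Pi((r,\infty))\leq(C+1)h(\la)$, and (\ref{h}) gives $\kappa<\infty$.

Conversely, let $\kappa<\infty$. Then $b=0$, because $h(\la)=o(\la)$ at infinity. Integrating $\la\psi'/\psi\leq1-1/\kappa$ gives $\psi(\la/M)\geq3\psi(\la)/M$ for $M=3^\kappa$. Put $J=\la\int_{(0,r]}s\,\Pi(ds)$, so that $J\leq2\psi(\la)$. Then
$$\frac{3\psi(\la)}M\leq\psi(\la/M)\leq\frac JM+\Pi((r,\infty)).$$
Hence $\Pi((r,\infty))\geq\psi(\la)/M\geq J/(2M)$.
\end{proof}

The next estimates are classical. We recall their proofs.

\begin{lemma}\label{basic}
For all $r,t>0$,
\begin{align}
\mu_t([r,\infty))&\leq2t\psi(1/r),\label{b1}\\
\frac1{8\psi(1/r)}\leq U([0,r])&\leq\frac e{\psi(1/r)},\label{b2}\\
\sup_z\mu_t([z,z+r])&\leq c\,(t\,h(1/r))^{-1/2}.\label{b3}
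\end{align}
\end{lemma}

\begin{proof}
We have $(1-e^{-1})\mu_t([r,\infty))\leq1-e^{-t\psi(1/r)}$, which gives (\ref{b1}). Thus $\mu_t([0,r])\geq\frac12$ for $t\leq1/(4\psi(1/r))$, and the lower bound in (\ref{b2}) follows. The upper bound follows from $\int e^{-s/r}U(ds)=1/\psi(1/r)$.

For (\ref{b3}) we may assume $r=1$ and $A=th(1)>0$. Esseen's inequality \cite{Es68} states that $\mu([z,z+1])\leq c\int_{-1}^1|\hat\mu(\theta)|\,d\theta$ for every probability measure $\mu$. Let $\rho(ds)=\min(1,s^2)\Pi(ds)/h(1)$, a probability measure. By Jensen's inequality,
$$|\hat\mu_t(\theta)|=\exp\Big(-t\int(1-\cos\theta s)\,\Pi(ds)\Big)\leq\int\exp\Big(-A\,\frac{1-\cos\theta s}{\min(1,s^2)}\Big)\rho(ds).$$
For each $s$, the integral of the last integrand over $|\theta|\leq1$ is at most $cA^{-1/2}$. For $s\leq1$, use $1-\cos y\geq2y^2/\pi^2$ on $[-\pi,\pi]$. For $s>1$, substitute $y=\theta s$ and use periodicity as well.
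\end{proof}

The following inequality replaces pointwise domination. It is uniform in $t$.

\begin{lemma}\label{holder}
Suppose $\kappa<\infty$. For every $R>0$ there is a measure $\sigma_R$ on $[R,2R)$, of total mass less than $1$, such that
\begin{equation}\label{hol}
\mu_t(I)^4\leq c\,\kappa\,\sigma_R(I)
\end{equation}
for all $t>0$ and all intervals $I\subset[R,2R)$.
\end{lemma}

\begin{proof}
Let $\sigma_R$ be the restriction of $\frac16\psi(1/R)U$ to $[R,2R)$. By (\ref{b2}) and $\psi(1/R)\leq2\psi(1/(2R))$, its mass is at most $e/3$.

We claim that, for every $y>0$,
\begin{equation}\label{two}
\mu_t(I)\leq c\Big(\frac\kappa{ty}\Big)^{1/2}+8y\,U(I).
\end{equation}
Note that $U\geq\int_t^\infty\mu_{t'}\,dt'=\mu_t*U$. If $y\geq\psi(\infty)$, then $U(\{0\})=1/\psi(\infty)\geq1/y$, so $U(I)\geq\mu_t(I)/y$ and (\ref{two}) holds.

Otherwise $y=\psi(1/r)$ for some $r>0$. Let $I_0=\{s\in I:s<\sup I-r\}$. Since $I_0+[0,r]\subset I$, (\ref{b2}) gives
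$$U(I)\geq\mu_t(I_0)\,U([0,r])\geq\frac{\mu_t(I_0)}{8y}.$$
The set $I\setminus I_0$ lies in a closed interval of length $r$, and $h(1/r)\geq y/\kappa$. So (\ref{b3}) bounds its mass by $c(\kappa/(ty))^{1/2}$. This proves (\ref{two}).

Take $y=(\kappa/t)^{1/3}U(I)^{-2/3}$, or let $y\to\infty$ if $U(I)=0$. We obtain $\mu_t(I)^3\leq c\kappa U(I)/t$. Multiplying by $\mu_t(I)\leq2t\psi(1/R)$, which is (\ref{b1}), proves (\ref{hol}).
\end{proof}

When $\kappa$ is large, the subordinator is nearly deterministic over a long range of times.

\begin{lemma}\label{clock}
Let $N\geq1$ be an integer and suppose $\psi(\la)\geq(2N+9)h(\la)$ for some $\la>0$. For each $x\in\{1,\dots,N\}$ there is $0<t_x\leq2(N+4)/\psi(\la)$ such that
$${\mathbb P}\big(\la S_{t_x}\in[x+3,x+5]\big)\geq\tfrac12 .$$
Such a $\la$ exists if $\kappa>4(2N+9)$.
\end{lemma}

\begin{proof}
Let $\beta=\la\big(b+\int_{(0,1/\la]}s\,\Pi(ds)\big)$. Since $\psi(\la)\leq\beta+h(\la)$, we have $\beta\geq(2N+8)h(\la)$ and $\beta\geq\psi(\la)/2$. The probability of a jump larger than $1/\la$ before time $t$ is at most $t\Pi((1/\la,\infty))$. After these jumps are removed, $\la S_t$ has mean $\beta t$ and variance $t\la^2\int_{(0,1/\la]}s^2\,\Pi(ds)$. By Chebyshev's inequality,
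$${\mathbb P}(|\la S_t-\beta t|>1)\leq t\,h(\la).$$
Take $t_x=(x+4)/\beta$. The last assertion follows from (\ref{h}).
\end{proof}

\section{Symmetric operators and energy}

Let $(X,m)$ be a $\sigma$-finite measure space and $\N_0=\{0,1,2,\dots\}$.

\begin{definition}
A {\it symmetric sub-Markov operator} is a self-adjoint contraction $P$ on $L^2(X)$ such that $0\leq Pf\leq1$ whenever $0\leq f\leq1$. It extends to a contraction on every $L^p$. It is {\it Markov} if $P1=1$.
\end{definition}

Throughout this section, $P$ is such an operator with $L^2$-spectrum contained in $[0,1]$. Stein's maximal theorem \cite{St61} states that
$$\Big\|\sup_{n\geq0}|P^nv|\Big\|_2\leq c\|v\|_2 .$$
It holds in this generality, since its proof uses only the Hopf--Dunford--Schwartz theorem and the spectral theorem. By duality, for finitely many $g_k\geq0$ in $L^2$ and arbitrary $n_k\in\N_0$,
\begin{equation}\label{dual}
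\Big\|\sum_kP^{n_k}g_k\Big\|_2\leq c\,\Big\|\sum_kg_k\Big\|_2 .
\end{equation}

\subsection{The energy form}

For finitely supported sequences $g=(g_k)_{k\in\N_0}$ and $q=(q_k)_{k\in\N_0}$ of real functions in $L^2$, set
$$\E(q,g)=\sum_{k,l}\langle q_k,P^{|k-l|}g_l\rangle .$$
The matrix $(r^{|k-l|})_{k,l}$ is positive semidefinite for $0\leq r\leq1$. By the spectral theorem $\E$ is positive semidefinite, so it satisfies the Cauchy--Schwarz inequality.

From now on all $g_k$ are nonnegative. For $I\subset\N_0$ we write $g_I=\sum_{k\in I}g_k$.

\begin{lemma}\label{cap}
For $0\leq f\in L^1$ and $\La>0$,
$$\sum_k\langle\min(P^kf,\La),g_k\rangle\leq\big(2\La\|f\|_1\,\E(g,g)\big)^{1/2}.$$
\end{lemma}

\begin{proof}
Suppose $g_k=0$ for $k>n$. Let $w_k=\min(P^kf,\La)$ and $v_k=P^kf-w_k$. Define $q_0=w_0$, and
$$q_k=w_k-Pw_{k-1}=Pv_{k-1}-v_k\qquad(1\leq k\leq n),$$
and $q_k=0$ for $k>n$. Since $Pw_{k-1}\leq P^kf$ and $Pw_{k-1}\leq\La$, we have $0\leq q_k\leq\La$. Moreover $\|q_0\|_1=\|f\|_1-\|v_0\|_1$ and $\|q_k\|_1\leq\|v_{k-1}\|_1-\|v_k\|_1$. Hence $\sum_k\|q_k\|_1\leq\|f\|_1$.

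For $k\leq n$ we have $w_k=\sum_{i\leq k}P^{k-i}q_i$. By positivity,
$$\sum_k\langle w_k,g_k\rangle\leq\E(q,g),\qquad\E(q,q)\leq2\sum_k\langle q_k,w_k\rangle\leq2\La\|f\|_1 .$$
The Cauchy--Schwarz inequality for $\E$ completes the proof.
\end{proof}

Suppose that $I,J\subset\N_0$ and that $n=\max I$ is less than every element of $J$. Writing $P^{l-k}=P^{n-k}P^{l-n}$ and applying (\ref{dual}) twice, we get
\begin{equation}\label{cross}
\sum_{k\in I,\,l\in J}\langle g_k,P^{l-k}g_l\rangle\leq c\,\|g_I\|_2\|g_J\|_2 .
\end{equation}
Let $B_{-1}=\{0\}$ and $B_j=\{k\in\N_0:2^j\leq k<2^{j+1}\}$ for $j\geq0$. The next lemma shows that different blocks contribute little to the energy.

\begin{lemma}\label{blocks}
With $G=\sum_kg_k$,
$$\E(g,g)\leq c\|G\|_2^2+2\sum_{j\geq0}\ \sum_{k,l\in B_j,\ k<l}\langle g_k,P^{l-k}g_l\rangle .$$
\end{lemma}

\begin{proof}
Put $G_j=g_{B_j}$. By positivity, $\sum_k\|g_k\|_2^2$ and $\sum_j\|G_j\|_2^2$ are at most $\|G\|_2^2$. This takes care of the diagonal terms and, by (\ref{cross}), of adjacent blocks.

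Now let $k\in B_i$ and $l\in B_j$ with $j\geq i+2$. Then
$$P^{l-k}=P^l+\sum_{r=1}^kP^{2^j-r}(1-P)P^{l-2^j}.$$
The terms $P^l$, summed over all such $k$ and $l$, contribute at most $\langle G,\sum_lP^lg_l\rangle\leq c\|G\|_2^2$.

Let $H_j=\sum_{l\in B_j}P^{l-2^j}g_l$, so that $\|H_j\|_2\leq c\|G_j\|_2$ by (\ref{dual}). For fixed $i$ and $j$, the remaining terms add up to
$$\sum_{1\leq r<2^{i+1}}\Big\langle\sum_{k\in B_i,\,k\geq r}g_k,\ P^{2^j-r}(1-P)H_j\Big\rangle .$$
The first entry lies between $0$ and $G_i$. Also $\|P^n(1-P)\|_{2\to2}\leq1/(n+1)$ and $2^j-r\geq2^{j-1}$. So this sum is at most $c\,2^{i-j}\|G_i\|_2\|G_j\|_2$. Summing over $j\geq i+2$ gives at most $c\sum_j\|G_j\|_2^2$.
\end{proof}

\subsection{Regular families of weights}

\begin{definition}
Let $K\geq1$. A family $\M$ of probability measures on $\N_0$ is {\it $K$-regular} if for each $j\geq0$ there is a measure $\sigma_j$ on $B_j$, of total mass less than $1$, such that
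$$\mu(I)^4\leq K\sigma_j(I)$$
for all $\mu\in\M$ and all intervals of integers $I\subset B_j$.
\end{definition}

\begin{theorem}\label{weights}
Let $\M$ be a countable $K$-regular family. For $0\leq f\in L^1$, $\La>0$ and $0<\delta\leq1$,
\begin{equation}\label{level}
m\Big\{x:\ \sup_{\mu\in\M}\mu\{k:P^kf(x)>\La\}>\delta\Big\}\leq c\log\Big(\frac{2K}\delta\Big)\frac{\|f\|_1}\La .
\end{equation}
Consequently,
\begin{equation}\label{weak}
m\Big\{\sup_{\mu\in\M}\sum_k\mu(k)P^kf>\La\Big\}\leq c\log(2K)\frac{\|f\|_1}\La .
\end{equation}
\end{theorem}

\begin{proof}
By monotone convergence, it suffices to prove (\ref{level}) with $\M$ finite and with $k$ restricted to $\{0,\dots,n\}$. Let
$$A_x=\{k\leq n:P^kf(x)>\La\},\qquad E=\{x:\max_\mu\mu(A_x)>\delta\}.$$
Then $m(E)<\infty$ by Chebyshev's inequality. For $x\in E$, let $\mu_x$ be the first member of $\M$ with $\mu_x(A_x)>\delta$, and put
$$g_k(x)=\frac{\mu_x(\{k\}\cap A_x)}{\mu_x(A_x)} .$$
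Set $g_k=0$ outside $E$. Then $\sum_kg_k=1_E$, and
\begin{equation}\label{gI}
g_I\leq\min\big(1,\ \delta^{-1}(K\sigma_j(I))^{1/4}\big)
\end{equation}
for every interval $I\subset B_j$. We will show that
\begin{equation}\label{energy}
\E(g,g)\leq c\log(2K/\delta)\,m(E).
\end{equation}
Since $\sum_k\langle\min(P^kf,\La),g_k\rangle=\La\,m(E)$, Lemma \ref{cap} then gives (\ref{level}).

By Lemma \ref{blocks}, we only need to consider pairs $k<l$ in one block $B_j$. Let
$$F_j(k)=\sigma_j(\{2^j,\dots,k\})\in[0,1),\qquad k\in B_j .$$
If $F_j(k)=F_j(l)$, then $\sigma_j(\{l\})=0$, and $g_l=0$ by (\ref{gI}). Otherwise there is exactly one half-open dyadic interval $D\subset[0,1)$ with $F_j(k)$ in its left half $D^-$ and $F_j(l)$ in its right half $D^+$. Put
$$I_{j,D}^\pm=\{k\in B_j:F_j(k)\in D^\pm\}.$$
These are intervals of integers, and $I^-_{j,D}$ lies to the left of $I^+_{j,D}$. Let ${\mathcal D}_d$ be the set of pairs $(j,D)$ such that $|D|=2^{-d}$ and both $I_{j,D}^\pm$ are nonempty. By (\ref{cross}),
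\begin{equation}\label{tree}
\sum_j\sum_{k,l\in B_j,\ k<l}\langle g_k,P^{l-k}g_l\rangle\leq c\sum_{d\geq0}\ \sum_{(j,D)\in{\mathcal D}_d}\|g_{I_{j,D}^-}\|_2\|g_{I_{j,D}^+}\|_2 .
\end{equation}

Fix $d$. For $(j,D)\in{\mathcal D}_d$,
$$\sigma_j(I^+_{j,D})\leq F_j(\max I^+_{j,D})-F_j(\max I^-_{j,D})\leq2^{-d}.$$
The sets $I^\pm_{j,D}$ with $(j,D)\in{\mathcal D}_d$ are pairwise disjoint. So (\ref{gI}) yields
$$\sum_{{\mathcal D}_d}\|g_{I_{j,D}^-}\|_2^2\leq m(E),\qquad\sum_{{\mathcal D}_d}\|g_{I_{j,D}^+}\|_2^2\leq\min\big(1,\delta^{-1}(K2^{-d})^{1/4}\big)\,m(E).$$
The right side of (\ref{tree}) is therefore at most
$$c\,m(E)\sum_{d\geq0}\min\big(1,\delta^{-1/2}(K2^{-d})^{1/8}\big)\leq c\log(2K/\delta)\,m(E).$$
This proves (\ref{energy}) and (\ref{level}).

To obtain (\ref{weak}), apply (\ref{level}) with $(2^i\La,4^{-i})$ in place of $(\La,\delta)$, for $i=0,1,2,\dots$. The union of the resulting sets has measure at most
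$$c\,\frac{\|f\|_1}\La\sum_{i\geq0}2^{-i}\log(2K4^i)\leq c\log(2K)\frac{\|f\|_1}\La .$$
Outside this union, every $\mu\in\M$ satisfies
$$\sum_k\mu(k)P^kf\leq\La+\sum_{i\geq0}2^{i+1}\La\,4^{-i}=5\La .$$
Replacing $\La$ by $\La/5$ gives (\ref{weak}).
\end{proof}

\noindent{\bf Remark.} Suppose $\kappa<\infty$ and $\varepsilon>0$. Let $\mu_t^\varepsilon$ be the image of $\mu_t$ under $s\mapsto\lfloor s/\varepsilon\rfloor$. The preimage of $B_j$ is $[2^j\varepsilon,2^{j+1}\varepsilon)$. Hence Lemma \ref{holder} shows that
\begin{equation}\label{reg}
\{\mu_t^\varepsilon:t>0\}\ \text{ is $c\kappa$-regular},
\end{equation}
with $c$ independent of $\varepsilon$.

\section{The maximal inequality and pointwise convergence}

A {\it symmetric sub-Markov semigroup} is a strongly continuous semigroup $(T_s)$ on $L^2(X)$ consisting of symmetric sub-Markov operators. It is also strongly continuous on $L^1$, and each $T_s=T_{s/2}^2$ has spectrum in $[0,1]$. The subordinated semigroup $T_t^\psi=\int T_s\,\mu_t(ds)$ is of the same kind.

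Suprema and limits in $t$ are taken over the rationals. Since $t\mapsto T_t^\psi f$ is continuous in $L^1$, this supremum is the lattice supremum over all $t>0$. Let $W(\psi)\in[1,\infty]$ be the least constant such that
$$m\Big\{\sup_{t>0}|T_t^\psi f|>\La\Big\}\leq W(\psi)\frac{\|f\|_1}\La$$
for all symmetric sub-Markov semigroups, all $f\in L^1$ and all $\La>0$.

\subsection{A Markov chain with delays}

\begin{lemma}\label{delay}
For every integer $N>12$ there are a finite probability space $(X,m)$ containing $\{1,\dots,N\}$, a symmetric Markov semigroup $(T_s)$ on $X$, and $f\geq0$ with $\|f\|_1\leq1$, with the following property. The set $E=\{x\in\{1,\dots,N\}:x\geq N/2\}$ has $m(E)\geq\frac14$, and
$$T_sf(x)\geq\frac1{15}\log\frac N{12}\qquad\text{for }x\in E,\ s\in[x+3,x+5].$$
\end{lemma}

\begin{proof}
The functions
$$p_\tau(k)=\frac1{2\pi}\int_{-\pi}^\pi e^{-\tau|\theta|}e^{ik\theta}\,d\theta=\frac{\tau\,(1-(-1)^ke^{-\pi\tau})}{\pi(\tau^2+k^2)},\qquad k\in\Z,\ \tau>0,$$
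form a symmetric convolution semigroup of probability measures on $\Z$. They satisfy
\begin{equation}\label{cauchy}
p_\tau(k)\geq\frac1{7(k+6)}\qquad\text{for }k\geq0,\ k+2\leq\tau\leq k+6 .
\end{equation}
Reduction modulo $N$ gives a symmetric continuous time chain on $\{1,\dots,N\}$ whose transition probabilities are at least $p_\tau(x-y)$.

Let $n=2N$ and $\varepsilon>0$. Identify each $y\in\{1,\dots,N\}$ with $(y,0)$, and attach to it new states $(y,i)$, $1\leq i\leq ny$. Keep the old transition rates. In addition, let the chain jump from $(y,i)$ to $(y,i-1)$ at rate $n$, and from $(y,i-1)$ to $(y,i)$ at rate $\varepsilon n$. The new chain $(Y_s)$ is reversible for the measure $m_0(y,i)=\varepsilon^i$. Let $(T_s)$ be its semigroup and
$$f=\sum_{y=1}^N\varepsilon^{-ny}1_{\{(y,ny)\}},\qquad\int f\,dm_0=N .$$
By reversibility, for $x\in\{1,\dots,N\}$,
\begin{equation}\label{rev}
T_sf(x)=\sum_{y=1}^N{\mathbb P}_{(y,ny)}(Y_s=x).
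\end{equation}

The generator depends continuously on $\varepsilon\geq0$. So the right side of (\ref{rev}) converges, uniformly for bounded $s$, to its value for $\varepsilon=0$. In that limit, the chain started at $(y,ny)$ reaches $y$ at a time $\Gamma_y$ and then moves as the original chain. Here $\Gamma_y$ is a sum of $ny$ independent exponential variables of rate $n$. It has mean $y$ and variance $y/n\leq\frac12$, so $|\Gamma_y-y|\leq1$ with probability at least $\frac12$.

Let $x\in E$, $s\in[x+3,x+5]$ and $k=x-y\geq0$. If $|\Gamma_y-y|\leq1$, then $s-\Gamma_y\in[k+2,k+6]$. By (\ref{cauchy}), the limit of (\ref{rev}) is at least
$$\frac1{14}\sum_{k=0}^{x-1}\frac1{k+6}\geq\frac1{14}\log\frac{x+6}6\geq\frac1{14}\log\frac N{12}.$$
Choose $\varepsilon$ so small that (\ref{rev}) is at least $\frac1{15}\log\frac N{12}$ for all these $x$ and $s$, and that $m_0(X)\leq2N$. Then $m=m_0/m_0(X)$ has the required properties.
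\end{proof}

\subsection{The sharp constant}

\begin{theorem}\label{main}
For every nonzero Bernstein function $\psi$ with $\psi(0)=0$,
$$c^{-1}\log(2\kappa(\psi))\leq W(\psi)\leq c\log(2\kappa(\psi)).$$
If $\kappa(\psi)=\infty$, there are a symmetric Markov semigroup on a probability space and $0\leq f\in L^1$ such that $\sup_tT_t^\psi f=\infty$ almost everywhere.
\end{theorem}

\begin{proof}
{\it Upper bound.} Let $\kappa<\infty$ and $0\leq f\in L^1$. By (\ref{reg}), we can apply (\ref{weak}) to $P=T_\varepsilon$ and finitely many of the measures $\mu_t^\varepsilon$, with $K=c\kappa$. As $\varepsilon\to0$,
$$\sum_k\mu_t^\varepsilon(k)T_\varepsilon^kf=\int T_{\varepsilon\lfloor s/\varepsilon\rfloor}f\,\mu_t(ds)\longrightarrow T_t^\psi f\quad\text{in }L^1 .$$
Passing to an almost everywhere convergent subsequence and using Fatou's lemma, we obtain the weak type bound $c\log(2\kappa)$ for finitely many $t$. Monotone convergence gives it for all rational $t$. The general case follows from $|T_t^\psi f|\leq T_t^\psi|f|$.

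{\it Lower bound.} Suppose $N>12$ and $\psi(\la)\geq(2N+9)h(\la)$. Take $X$, $f$ and $E$ from Lemma \ref{delay}, and replace its semigroup by $s\mapsto T_{\la s}$. For this new semigroup, Lemma \ref{clock} gives $T_{t_x}^\psi f(x)\geq\frac1{30}\log\frac N{12}$ for every $x\in E$. Since $X$ is finite, $T^\psi_tf(x)$ is continuous in $t$. Thus $\|f\|_1\leq1$ and
\begin{equation}\label{low}
m\Big\{\sup_{0<t\leq2(N+4)/\psi(\la)}T_t^\psi f>\frac1{31}\log\frac N{12}\Big\}\geq\frac14 .
\end{equation}
By Lemma \ref{clock}, this applies whenever $N>12$ and $4(2N+9)<\kappa$. Together with $W(\psi)\geq1$, it proves the lower bound.

{\it The case $\kappa=\infty$.} For $i\geq1$, choose $N_i$ with $\frac1{31}\log(N_i/12)\geq i^3$, and let $(X_i,m_i,T^{(i)},f_i)$ satisfy (\ref{low}) with $N=N_i$. On $\prod_iX_i$ consider the product measure and the product semigroup. This semigroup is symmetric and Markov, and it is strongly continuous because functions of finitely many coordinates are dense in $L^2$. Let
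$$f(x)=\sum_{i\geq1}i^{-2}f_i(x_i)\in L^1 .$$
Then $T_t^\psi f(x)\geq i^{-2}(T^{(i)})_t^\psi f_i(x_i)$ for each $i$. The events in (\ref{low}) depend on different coordinates and have probability at least $\frac14$. By the Borel--Cantelli lemma, almost every $x$ lies in infinitely many of them. On the $i$-th event, $\sup_tT_t^\psi f>i$.
\end{proof}

\subsection{Convergence almost everywhere}

\begin{theorem}\label{initial}
For a nonzero Bernstein function $\psi$ with $\psi(0)=0$, the following are equivalent.
\begin{itemize}
\item[(i)] $\limsup_{\la\to\infty}\la\psi'(\la)/\psi(\la)<1$.
\item[(ii)] For every symmetric sub-Markov semigroup and every $f\in L^1$, we have $T_t^\psi f\to f$ almost everywhere as $t\to0$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i). We add to $\psi$ a bounded Bernstein function that makes $\kappa$ finite. The function $\phi(\la)=1-e^{-\psi(\la)}=\int(1-e^{-\la s})\mu_1(ds)$ is a Bernstein function, and so is
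$$\Phi(\la)=\sum_{j\geq0}2^{-j}\phi(4^j\la)\leq2 .$$
We have $\Phi(\la/4)\geq\Phi(\la)/2$. By concavity, $\Phi(\la/4)\leq\Phi(\la)-\frac34\la\Phi'(\la)$. Therefore $\Phi-\la\Phi'\geq\Phi/3$.

Let $\tilde\psi=\psi+\Phi$. By (i) there are $\la_0,\eta>0$ such that $\psi-\la\psi'\geq\eta\psi$ on $[\la_0,\infty)$. On $(0,\la_0]$ we have $\psi-\la\psi'\geq0$, and $\psi\leq C\phi\leq C\Phi$ for some $C$. In both ranges $\tilde\psi-\la\tilde\psi'$ is at least a fixed multiple of $\tilde\psi$, so $\kappa(\tilde\psi)<\infty$.

The subordinator of $\Phi$ is a compound Poisson process of rate at most $2$. Hence $T_t^\psi|f|\leq e^{2t}T_t^{\tilde\psi}|f|$. By Theorem \ref{main}, $\sup_{t\leq1}|T_t^\psi f|$ is of weak type $(1,1)$. For $f\in L^1\cap L^2$, the convergence in (ii) is Stein's theorem for the symmetric semigroup $T^\psi$ (\cite[Chapter III]{St70}, \cite{Co83}). The weak type inequality extends it to $L^1$.

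Now suppose that (i) fails. By (\ref{h}), $h(\la)/\psi(\la)\to0$ along a sequence $\la\to\infty$. Then $\psi$ is unbounded, since otherwise $h(\la)/\psi(\la)\to1$. In the product construction of Theorem \ref{main}, we can therefore choose the $i$-th value of $\la$ so that also $2(N_i+4)/\psi(\la)\leq1/i$. By (\ref{low}), $\limsup_{t\to0}T_t^\psi f=\infty$ almost everywhere.
\end{proof}

\begin{theorem}\label{discrete}
Let $(a_k)_{k\geq0}$ be a probability distribution with $0<a_0<1$. For a symmetric sub-Markov operator $P$, put $Q=\sum_ka_kP^k$. The following are equivalent.
\begin{itemize}
\item[(i)] There is $C$ such that $\sum_{k\leq n}ka_k\leq Cn\sum_{k\geq n}a_k$ for all $n\geq1$.
\item[(ii)] $\sup_n|Q^nf|$ is of weak type $(1,1)$, with a constant independent of $P$.
\item[(iii)] For every $P$ and every $f\in L^1$, $Q^nf$ converges almost everywhere to a finite limit.
\end{itemize}
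\end{theorem}

\begin{proof}
Let $\psi(\la)=\sum_{k\geq1}a_k(1-e^{-\la k})$. By Lemma \ref{tail}, (i) is equivalent to $\kappa(\psi)<\infty$. The measures $\mu_t$ are supported on $\N_0$, and
\begin{equation}\label{poi}
\sum_k\mu_t(k)P^k=e^{-t(1-Q)}=e^{-t}\sum_{n\geq0}\frac{t^n}{n!}Q^n .
\end{equation}

(i)$\Rightarrow$(ii). Let $f\geq0$. The operator $P^2$ has spectrum in $[0,1]$, and
$$P^kf\leq(P^2)^{\lfloor k/2\rfloor}(f+Pf).$$
By (\ref{reg}) with $\varepsilon=2$ and by (\ref{weak}), $\sup_ne^{-n(1-Q)}f$ is of weak type $(1,1)$ with constant $c\log(2\kappa)$.

It remains to compare binomial and Poisson weights. Write $Q=a_0+pQ'$, where $p=1-a_0$ and $Q'$ is sub-Markov. Let $\pi_\theta(j)=e^{-\theta}\theta^j/j!$. Stirling's formula gives $\pi_\theta(j)\leq c\,\theta^{-1/2}$ and $\pi_n(n)\geq c^{-1}n^{-1/2}$. So, for $n\geq1$,
$$\binom njp^ja_0^{n-j}=\frac{\pi_{np}(j)\,\pi_{na_0}(n-j)}{\pi_n(n)}\leq c\,a_0^{-1/2}\pi_{np}(j).$$
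Hence $Q^nf\leq c\,a_0^{-1/2}e^{-np(1-Q')}f=c\,a_0^{-1/2}e^{-n(1-Q)}f$, and (ii) follows.

(ii)$\Rightarrow$(iii). The $L^2$-spectrum of $Q$ lies in $[2a_0-1,1]$, so $\sum_n\|Q^n(1-Q)v\|_2^2<\infty$ for $v\in L^2$. Thus $Q^nf$ converges almost everywhere for $f$ in $\ker(1-Q)+(1-Q)L^2$, which is dense in $L^2$. Interpolating (ii) with the $L^\infty$ bound gives the maximal inequality on $L^2$, and so convergence for all $f\in L^2$. Then (ii) gives convergence for all $f\in L^1$.

(iii)$\Rightarrow$(i). If (i) fails, take the semigroup and the function $f$ from the last part of Theorem \ref{main}, and let $P=T_1$. By (\ref{poi}), $\sup_nQ^nf\geq\sup_tT_t^\psi f=\infty$ almost everywhere.
\end{proof}

\section{Examples}

We first compare the symmetric and nonsymmetric cases for fractional powers. We then turn to some subordinators for which domination arguments do not apply.

\begin{example}\label{exalpha}
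Let $\psi(\la)=\la^\alpha$ with $0<\alpha<1$. Then $\kappa=(1-\alpha)^{-1}$, and Theorem \ref{main} gives
$$W(\la^\alpha)\simeq\log\frac2{1-\alpha}.$$

Without symmetry, the correct order is $(1-\alpha)^{-1}$. Indeed, Ferguson, Mei and Simanek \cite{FMS} proved that $\theta^K\mu_t\leq\mu_{\theta t}$ for $0<\theta<1$, where $K=\lceil\alpha/(1-\alpha)\rceil$. Integrating in $\theta$ gives
$$T_t^\psi f\leq\frac{K+1}t\int_0^tT_r^\psi f\,dr,\qquad f\geq0 .$$
So the weak type constant is at most $c/(1-\alpha)$ for every strongly continuous semigroup of positive contractions of $L^1$ that are also contractions of $L^\infty$.

For the converse, suppose $\kappa>4(2N+9)$ and take $\la$ from Lemma \ref{clock}. Let $T_sf(y)=f(y-\la s)$ on ${\mathbb R}$, and $f=1_{[0,3]}$. Then $T_{t_x}^\psi f\geq\frac12$ on $[x+5,x+6]$ for $1\leq x\leq N$. The weak type constant is thus at least $N/6$.
\end{example}

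\begin{example}
Let $\psi(\la)=\log(1+\la)$, or $\psi(\la)=(1+\la)^\alpha-1$ with $0<\alpha<1$. These satisfy condition (i) of Theorem \ref{initial}, so $T_t^\psi f\to f$ almost everywhere for $f\in L^1$. They are asymptotically linear at $0$, so $\kappa=\infty$, and the maximal function over all $t$ can be infinite almost everywhere.

The Bernstein function $\psi(\la)=\la/\log(1+\sqrt\la)$ has no drift, but $\la\psi'/\psi\to1$ at infinity. For this $\psi$, convergence to $L^1$ initial data fails for some symmetric Markov semigroup.
\end{example}

\begin{example}\label{exsing}
Let $r_j=4^{j|j|}$ for $j\in\Z$, and take $b=0$ and $\Pi=\sum_{j\in\Z}2^{-j}\delta_{r_j}$. Since $r_{j+1}\geq4r_j$, condition (\ref{tailcond}) holds with $C=2$. Hence $W(\psi)<\infty$.

Let $N_l$ be the number of jumps of size $r_{-l}$ up to time $t$. It is a Poisson variable of mean $2^lt$, so $2^{-l}N_l\to t$ almost surely. Since $r_{-l+1}/r_{-l}=4^{2l-1}$, almost surely
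$$N_l=\lfloor S_t/r_{-l}\rfloor\bmod4^{2l-1}\qquad\text{for all large }l.$$
So $t$ can be recovered from the digits of $S_t$. The measures $\mu_t$ are therefore carried by pairwise disjoint sets, each of $U$-measure zero. In particular, no $\mu_t$ is dominated by a multiple of $U$.
\end{example}

\begin{example}\label{exgroup}
Let $\nu$ be any symmetric probability measure on a countable group $\Gamma$. Let
$$\mu=\sum_{k\geq0}a_k\nu^{*k}$$
be a subordinated measure, as in \cite{BS12}, where $0<a_0<1$ and $(a_k)$ satisfies condition (i) of Theorem \ref{discrete}. For instance, one can take $a_0=\frac12$, $a_k=2^{-j-2}$ if $k=4^{j^2}$ with $j\geq0$, and $a_k=0$ otherwise.

In any measure preserving action of $\Gamma$ on a $\sigma$-finite space, the operator $Pf(x)=\sum_\gamma\nu(\gamma)f(\gamma^{-1}x)$ is symmetric and Markov. By Theorem \ref{discrete}, the averages
$$\sum_{\gamma\in\Gamma}\mu^{*n}(\gamma)f(\gamma^{-1}x)$$
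satisfy a weak type $(1,1)$ maximal inequality and converge almost everywhere for every $f\in L^1$. The constant depends only on $(a_k)$.

For $\Gamma=\Z$, this is a class of measures satisfying the inequality in \cite[Question 1]{Cu16}, with no assumption on $\nu$ beyond symmetry. For free groups, it contrasts with Tao's counterexample \cite{Ta15} for spherical averages.
\end{example}

\end{document}
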